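\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\title[Global classical solvability with vacuum]{Necessary and Sufficient Conditions for Global Classical Solvability of the Vacuum Free Boundary Problem for the 1-D Viscous Saint-Venant System and Degenerate Navier-Stokes Equations}
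\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the initial depths for which the vacuum free boundary problem for the 1-D viscous Saint-Venant system has global solutions, classical up to the moving boundary, for data of any size. Let $\rho_0\in C^1[0,1]$ be positive inside and zero at the endpoints. Then every compatible initial velocity generates a global classical solution if and only if $\rho_0'(x)\rho_0(x)^{-2}\int_0^x\rho_0$ has a finite limit as $x\to0$, and likewise at $x=1$. The solution is then unique. This criterion admits depths vanishing to infinite order, and it excludes some depths that are comparable to a power of the distance to the boundary. We obtain a criterion of the same kind for pressure $\rho^\gamma$ and viscosity $\rho^\nu$ whenever $\gamma>1$ and $0<\nu\le\gamma$, under an additional $C^2$ assumption on the profile if $\nu>1$. When $\rho_0^\alpha$ is $C^2$ and vanishes like the distance, $0<\alpha\le\gamma-1$, we treat all $\nu>0$: global classical solvability for all compatible velocities holds exactly when $\nu\le1+\alpha$. For the physical vacuum this threshold is $\nu\le\gamma$. The proofs work in spaces of continuous functions adapted to the mass coordinate and rest on maximum principles.
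\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Consider a viscous barotropic fluid on the line with density $\rho$, velocity $u$, pressure $\rho^\gamma$ and viscosity coefficient $\rho^\nu$, where $\gamma>1$ and $\nu>0$. If the fluid fills a bounded interval $I(t)$ surrounded by vacuum, its motion is described by the vacuum free boundary problem (\textbf{VFBP})
\begin{equation}\label{vfbp}
\begin{cases}
\rho_t+(\rho u)_y=0&\text{in } I(t),\\
(\rho u)_t+(\rho u^2+\rho^\gamma)_y-(\rho^\nu u_y)_y=0&\text{in } I(t),\\
\rho>0&\text{in } I(t),\\
\rho=0,\quad \mathcal V(\Gamma(t))=u&\text{on } \Gamma(t):=\partial I(t),\\
(\rho,u)|_{t=0}=(\rho_0,u_0)&\text{on } I:=I(0)=(0,1),
\end{cases}
\end{equation}
where $\mathcal V(\Gamma(t))$ is the velocity of the boundary. Density-dependent viscosities were proposed for vacuum problems by Liu-Xin-Yang \cite{LXY}. For $(\gamma,\nu)=(2,1)$, \eqref{vfbp} is the viscous Saint-Venant system of Gerbeau-Perthame \cite{GP}, and $\rho$ is the depth of the water. We write $\Gamma=\{0,1\}$ and $d(x)=\mathrm{dist}(x,\Gamma)$. The case $\rho_0^{\gamma-1}\sim d$ is the physical vacuum of T.-P. Liu \cite{TPL}.

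Away from vacuum, large strong solutions were constructed by Haspot \cite{Has} for $\frac12<\nu\le1$, and by Burtea-Haspot \cite{BH} for $\nu>\frac12$ and $\gamma\ge\max\{1,\nu\}$. For the \textbf{VFBP}, we refer to Yang-Zhu \cite{YZ} for weak solutions and to Ou-Zeng \cite{OZ} for small strong solutions with gravity. Li-Wang-Xin \cite{LWX} obtained local classical solutions of the Saint-Venant problem with physical vacuum.

The starting point of this paper is the work of Xin-Zhang-Zhu \cite{XZZ}. They considered the Saint-Venant problem with
\begin{equation}\label{xzz}
\rho_0^\alpha\in H^3(I),\qquad \rho_0^\alpha\sim d,
\end{equation}
and with $u_0$ in a weighted $H^4$ class. They proved the existence of a unique solution that is classical up to the boundary, locally in time for $0<\alpha\le1$, and globally in time for $\frac13<\alpha\le1$, with no smallness assumption. Chen-Zhang-Zhu \cite{CZZ} extended the global theorem to spherically symmetric flows with $\nu=1$ and $\frac13<\alpha\le\gamma-1$.

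Other viscosity exponents have been studied recently. According to \cite[\S1, references 60 and 61]{Liu}, Yang-Zhao-Zhou proved global existence and uniqueness of classical solutions of \eqref{vfbp} for $1<\nu\le\gamma$, and studied global existence and boundary regularity for $\gamma\ge1+\nu$. We know these two papers only through that account, and we claim no priority for the existence assertions below where they overlap. For $\nu>\gamma$ and physical vacuum, L. Liu \cite{Liu} constructed global solutions near expanding Euler flows when the viscosity is small. For $\nu>1$, Zhang-Zhao-Zhu \cite{ZZZ} constructed global three-dimensional solutions of small density.

These results give sufficient conditions for global solvability. Our aim is to find conditions that are also necessary. We assume only that
\begin{equation}\label{A}
\rho_0^{\gamma-1}\in C^1(\bar I),\qquad \rho_0>0\ \text{ in } I,\qquad \rho_0=0\ \text{ on }\Gamma .
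\end{equation}
This says that the pressure force per unit mass is continuous up to the boundary. It is part of the notion of a classical solution in Eulerian coordinates (Definition \ref{def-E}), and it prescribes no rate of vanishing. The answer is expressed through the functions
\begin{equation}\label{kl}
m(x)=\int_0^x\rho_0,\qquad M=m(1),\qquad q=\frac{m(M-m)}{M},\qquad
\kappa=\frac{q\rho_0'}{\rho_0^2},\qquad \ell=\frac{q}{\rho_0^\nu}.
\end{equation}
For a function defined in $I$, the statement $f\in C(\bar I)$ means that $f$ has a continuous extension to $\bar I$. We write $|f|_\infty=\sup_I|f|$, and $f\sim g$ if $C^{-1}g\le f\le Cg$.

\subsection{Main results in Lagrangian coordinates}

Let $\eta(t,x)$ be the flow map of $u$, and let $U(t,x)=u(t,\eta(t,x))$. Then $\rho(t,\eta)=\rho_0/\eta_x$, and \eqref{vfbp} becomes
\begin{equation}\label{lag}
\begin{cases}
\displaystyle\rho_0U_t+\Big(\frac{\rho_0^\gamma}{\eta_x^\gamma}\Big)_x-\Big(\frac{\rho_0^\nu U_x}{\eta_x^{1+\nu}}\Big)_x=0,\qquad \eta_t=U&\text{in }(0,T]\times I,\\[8pt]
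(U,\eta)=(u_0,\mathrm{id})&\text{on }\{t=0\}\times I.
\end{cases}
\end{equation}

\begin{Definition}\label{def-L}
A solution $(U,\eta)$ of \eqref{lag} is classical on $[0,T]$ if
\[
U,\ U_t,\ U_x,\ \rho_0^{\nu-1}U_{xx}\in C([0,T]\times\bar I)\qquad\text{and}\qquad \eta_x>0\ \text{ on }[0,T]\times\bar I .
\]
It is a global classical solution if this holds for every $T>0$.
\end{Definition}

For $\nu=1$ this is the class of \cite[Definition 1.1]{XZZ}, with the positivity of $\eta_x$ made explicit. Dividing \eqref{lag} by $\rho_0$ and letting $t\to0$, we see that a classical solution can exist only if
\begin{equation}\label{comp}
u_0\in C^1(\bar I)\cap C^2(I),\qquad \rho_0^{\nu-1}u_0''\in C(\bar I),\qquad \rho_0^{\nu-2}\rho_0'u_0'\in C(\bar I).
\end{equation}

\begin{Definition}
A velocity $u_0$ satisfying \eqref{comp} is called compatible. A profile $\rho_0$ is called admissible if \eqref{lag} has a global classical solution for every compatible $u_0$.
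\end{Definition}

Our first theorem characterizes the admissible depths of the Saint-Venant system.

\begin{Theorem}\label{T1}
Let $(\gamma,\nu)=(2,1)$, and let $\rho_0\in C^1(\bar I)$ be positive in $I$ and zero on $\Gamma$. The following statements are equivalent.
\begin{enumerate}
\item[$\mathrm{i)}$] The two limits
\begin{equation}\label{vm}
\lim_{x\to0}\frac{\rho_0'(x)}{\rho_0(x)^2}\int_0^x\rho_0,\qquad \lim_{x\to1}\frac{\rho_0'(x)}{\rho_0(x)^2}\int_x^1\rho_0
\end{equation}
exist and are finite.
\item[$\mathrm{ii)}$] Problem \eqref{lag} has a global classical solution for every $u_0\in C^2(\bar I)$ such that $\rho_0'u_0'/\rho_0\in C(\bar I)$.
\item[$\mathrm{iii)}$] Problem \eqref{lag} has a global classical solution for every $u_0\in C_c^\infty(I)$.
\end{enumerate}
If they hold, the solution is unique, and $|U_x|\le C(T)d$ on $[0,T]\times\bar I$ for every $T>0$. If $\mathrm{i)}$ fails at an endpoint, then that endpoint has zero acceleration in every classical solution, local or global.
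\end{Theorem}

Theorem \ref{T1} is a special case of the next result. When $\nu>1$ we use the further assumption
\begin{equation}\label{R}
\rho_0^{\nu-1}\text{ is of class $C^2$ in $I$, and up to each endpoint at which $\ell$ does not tend to $0$.}
\end{equation}

\begin{Theorem}\label{T2}
Let $\gamma>1$ and $0<\nu\le\gamma$. Assume \eqref{A}, and also \eqref{R} if $\nu>1$. The following statements are equivalent.
\begin{enumerate}
\item[$\mathrm{i)}$] $\kappa\in C(\bar I)$ and $\ell\in C(\bar I)$.
\item[$\mathrm{ii)}$] $\rho_0$ is admissible.
\item[$\mathrm{iii)}$] Problem \eqref{lag} has a global classical solution for every $u_0\in C_c^\infty(I)$.
\end{enumerate}
If they hold, the solution is unique, and for every $T>0$,
\begin{equation}\label{bounds}
C(T)^{-1}\le\eta_x\le C(T),\qquad |U_x|\le C(T)\,\ell\qquad\text{on }[0,T]\times\bar I .
\end{equation}
For $\nu\le1$, the condition on $\ell$ in $\mathrm{i)}$ follows from the condition on $\kappa$.
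\end{Theorem}

For profiles of power type we can decide admissibility for every viscosity exponent.

\begin{Theorem}\label{T3}
Let $\gamma>1$, $\nu>0$ and $0<\alpha\le\gamma-1$. Assume that $\rho_0^\alpha\in C^2(\bar I)$ and $\rho_0^\alpha\sim d$. Then
\[
\rho_0\text{ is admissible}\quad\Longleftrightarrow\quad \nu\le1+\alpha .
\]
More precisely, suppose that $\nu>1+\alpha$.
\begin{enumerate}
\item[$\mathrm{i)}$] If $\alpha<\gamma-1$, there is no global classical solution for any $u_0\in C_c^\infty(I)$ with $\int_I\rho_0u_0\neq0$.
\item[$\mathrm{ii)}$] If $\alpha=\gamma-1$, there is a compatible $u_0$ for which no classical solution exists on any interval $[0,T]$, $T>0$. When $\nu\le\frac{3\gamma-1}{2}$, one can take $u_0(x)=x$.
\end{enumerate}
\end{Theorem}

\subsection{Main results in Eulerian coordinates}

Let $\mathbb I(T)=\{(t,y):0<t\le T,\ y\in I(t)\}$.

\begin{Definition}\label{def-E}
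A solution $(\rho,u,\Gamma(t))$ of \eqref{vfbp} is classical on $[0,T]$ if the two boundary curves belong to $C^2([0,T])$, $\rho^{\gamma-1}$ and $u$ belong to $C^1(\overline{\mathbb I(T)})$, and $\rho^{\nu-1}u_{yy}\in C(\overline{\mathbb I(T)})$.
\end{Definition}

\begin{Theorem}\label{T4}
The assertions on existence, uniqueness and non-existence in Theorems \ref{T1}--\ref{T3} hold for classical solutions of the {\rm\textbf{VFBP}} \eqref{vfbp}.
\end{Theorem}

Some comments on these results follow.

\begin{Remark}
If $\rho_0^\alpha\in C^1(\bar I)$ and $\rho_0^\alpha\sim d$, the limits \eqref{vm} equal $\pm\frac1{1+\alpha}$. For $\nu=1$, compatibility then means that $u_0\in C^2(\bar I)$ and $u_0'=0$ on $\Gamma$. Hence Theorem \ref{T1} contains the global existence and uniqueness of classical solutions proved in \cite{XZZ}, and it asks only for the regularity of the data that the definition of a classical solution forces. We do not discuss the weighted $H^4$ bounds that \cite{XZZ} also obtains for its smoother data.
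\end{Remark}

\begin{Remark}
Condition \eqref{vm} is known in extreme value theory as a von Mises condition \cite{Res}. Suppose that $\rho_0'>0$ near $0$ and that $(\rho_0/\rho_0')'\to\alpha\in[0,\infty)$ as $x\to0$. By l'H\^opital's rule, the first limit in \eqref{vm} is $\frac1{1+\alpha}$. Thus Theorem \ref{T1} applies to depths that vanish like
\[
x^a|\log x|^b\ \ (a>1,\ b\in\RR),\qquad \exp(-x^{-a})\ \ (a>0),\qquad \exp(-\exp(1/x)).
\]
\end{Remark}

\begin{Remark}
Neither a power rate nor smoothness implies admissibility. Since $(m/\rho_0)'=1-m\rho_0'/\rho_0^2$, the first limit in \eqref{vm} exists exactly when $m/\rho_0$ is $C^1$ up to $0$.

Let $\rho_0=x^a(2+\sin\log x)$ near $0$, with $a\ge2$. This depth is increasing and comparable to $x^a$. But $m/\rho_0=x\,p(\log x)$ with $p$ periodic and not constant, so $\rho_0$ is not admissible.

For a smooth example, let $l=x^2(2+\sin\frac1x)$ and $\rho_0=l^{-1}\exp(-\int_x^1l^{-1})$ near $0$. Then $\rho_0$ is $C^\infty$ up to $0$ and $m/\rho_0=l$, so $\rho_0$ is not admissible either.
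\end{Remark}

\begin{Remark}
Two questions are left open. First, we do not determine how far \eqref{R} can be weakened; it is used only in Step 3 of Lemma \ref{Jupper}. Second, the obstruction in Theorem \ref{T3} $\mathrm{ii)}$ acts at $t=0$. It is consistent with \cite{Liu}, where stronger compatibility conditions are imposed. We do not decide whether a velocity in $C_c^\infty(I)$ can lead to a breakdown in finite time when $\nu>\gamma$ and the vacuum is physical.
\end{Remark}

The paper is arranged as follows. In \S\ref{s2} we pass to the mass coordinate and explain the method. The linearized problem is solved in \S\ref{s3}, and the nonlinear problem locally in time in \S\ref{s4}. The global estimates occupy \S\ref{s5}--\S\ref{s6}. The existence assertions are proved in \S\ref{s7}, and the non-existence assertions in \S\ref{s8}. Appendix \ref{appA} states the two general theorems that we quote, and Appendix \ref{appB} contains the proof of Theorem \ref{T4}.

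\section{Reformulations and the main strategy}\label{s2}

\subsection{Reformulations}

We regard functions of $x\in\bar I$ also as functions of $m\in[0,M]$, so that $\partial_m=\rho_0^{-1}\partial_x$ and $\mathrm dm=\rho_0\dd x$. For a classical solution, set
\begin{gather*}
J=\eta_x,\qquad H=\frac{\rho_0}J,\qquad W=\frac{U_x}J,\qquad P=H^\gamma,\qquad \phi=\frac{H^\nu}\nu,\qquad k=H^{1+\nu},\\
S=H^\nu W=kU_m,\qquad \sigma=S-P .
\end{gather*}
Here $S$ is the viscous stress and $\sigma$ is the total stress. Then
\begin{equation}\label{basic}
U_t=\sigma_m,\qquad \phi_t=-S,\qquad P_t=-\gamma WP,\qquad \sigma|_\Gamma=0 .
\end{equation}
In particular, the mean velocity $\bar u=M^{-1}\int_0^MU\dd m$ does not depend on $t$.

We shall use the Banach spaces
\begin{align*}
X&=C(\bar I),\qquad X^1_0=\{\Sigma\in C^1([0,M]):\ \Sigma(0)=\Sigma(M)=0\},\\
Y&=\{f\in X\cap C^1(I):\ qf_m\in X\},\qquad \|f\|_Y=|f|_\infty+|qf_m|_\infty ,
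\end{align*}
where $X_0^1$ refers to the variable $m$ and is normed by $|\Sigma_m|_\infty$. By the Leibniz rule, $Y$ is a Banach algebra. For $s\in\RR$, the map $J\mapsto J^s$ is $C^1$ on the set of $J\in Y$ that are positive on $\bar I$. It is bounded and Lipschitz on those subsets where $\|J\|_Y+|1/J|_\infty$ is bounded.

\begin{Lemma}\label{spaces}
Assume \eqref{A}.
\begin{enumerate}
\item[$\mathrm{i)}$] Multiplication by $q$ is an isomorphism of $Y$ onto $X_0^1$, and
\[
|(qf)_m|_\infty\le\|f\|_Y\le5|(qf)_m|_\infty .
\]
Moreover, $\varpi:=\rho_0^\gamma/q\in Y$.
\item[$\mathrm{ii)}$] If $\kappa\in X$, then $q/\rho_0$ belongs to $C^1(\bar I)$ and vanishes on $\Gamma$. If also $\nu\le1$, then $\ell\in X$ and $\ell=0$ on $\Gamma$.
\item[$\mathrm{iii)}$] If $\kappa,\ell\in X$, then $\ell\in Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $|q_m|\le1$ and $q\ge\frac12\min\{m,M-m\}$. If $\Sigma\in X_0^1$, then $f=\Sigma/q$ is continuous on $\bar I$ and $|f|_\infty\le2|\Sigma_m|_\infty$. The identity $(qf)_m=q_mf+qf_m$ now gives the first part of i). The second part follows from $(\rho_0^\gamma)_m=\frac\gamma{\gamma-1}(\rho_0^{\gamma-1})'\in X$.

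Next, $(q/\rho_0)_x=q_m-\kappa$, so $q/\rho_0\in C^1(\bar I)$. Its boundary values are zero because $\int(\rho_0/q)\dd x=\int \mathrm dm/q$ diverges at both ends. Since $\ell=\rho_0^{1-\nu}q/\rho_0$, ii) follows. Finally, $q\ell_m=\ell(q_m-\nu\kappa)$, which gives iii).
\end{proof}

\emph{From here to the end of \S\ref{s6}, we assume the hypotheses and condition $\mathrm{i)}$ of Theorem \ref{T2}.} Define
\begin{gather*}
\cD=\{v\in C^1(\bar I):\ v_x/\ell\in Y\},\qquad \|v\|_{\cD}=|v|_\infty+\|v_x/\ell\|_Y,\\
\cZ_T=C([0,T];\cD)\cap C^1([0,T];X).
\end{gather*}
For $b\in Y$ and $v\in\cD$, let
\[
A_bv=\Big(qb\,\frac{v_x}\ell\Big)_m=\frac1{\rho_0}(\rho_0^\nu b\,v_x)_x .
\]
By Lemma \ref{spaces},
\begin{equation}\label{Ab}
\|v_x\|_Y\le C\|v\|_{\cD},\qquad |A_bv|_\infty\le\|b\|_Y\|v\|_{\cD},\qquad
\|v\|_{\cD}\le|v|_\infty+5\|1/b\|_Y|A_bv|_\infty,
\end{equation}
where the last inequality requires $b>0$ on $\bar I$. Problem \eqref{lag} now reads
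\begin{equation}\label{abs}
U_t=A_{b(J)}U+f(J),\qquad J_t=U_x,\qquad\text{where}\quad b(J)=J^{-1-\nu},\quad f(J)=-(q\varpi J^{-\gamma})_m .
\end{equation}

\begin{Lemma}\label{equiv}
Every compatible $u_0$ belongs to $\cD$. A solution of \eqref{lag} with $J>0$ on $[0,T]\times\bar I$ is classical if and only if $U\in\cZ_T$.
\end{Lemma}

\begin{proof}
By \eqref{comp}, $\rho_0^\nu u_0'\in X_0^1$. Hence $u_0'/\ell\in Y$.

If $U\in\cZ_T$, then $\Sigma=\rho_0^\nu U_x\in C([0,T];X_0^1)$, and $\rho_0^{\nu-1}U_{xx}=\Sigma_m-\nu\kappa\Sigma/q$ is continuous up to the boundary.

Conversely, let the solution be classical. Then $qJ_m=\ell\int_0^t\rho_0^{\nu-1}U_{xx}\dd s$, so $J\in C([0,T];Y)$. By \eqref{basic}, $\sigma/q\in C([0,T];Y)$. Therefore $U_x/\ell=J^{1+\nu}(\sigma/q+\varpi J^{-\gamma})$ belongs to $C([0,T];Y)$.
\end{proof}

\subsection{Main strategy}

\subsubsection{A domain independent of time}
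Condition i) of Theorem \ref{T2} puts $\ell$ in the algebra $Y$. As a result $J$ stays in $Y$, and all the operators $A_{b(J)}$ have the same domain $\cD$. They generate contraction semigroups on $C(\bar I)$, and Kato's theory of evolution equations applies. This takes the place of the weighted Sobolev spaces of \cite{LWX,XZZ}, whose weights are tied to a power of $d$.

\subsubsection{Bounds for $\eta_x$}
We use the partial momentum $F=\int_0^mU\dd m$ and the identity $(\phi+F)_t=-P$. For $\nu=1$, this identity and its use near the boundary are found in \cite[\S6]{XZZ}. We combine it with the parabolic equation $F_t=kF_{mm}-P$, for which $q$ provides a barrier whatever the profile is. In the interior we use the effective velocity of Kanel \cite{Kan} and Bresch-Desjardins \cite{BD}. For $\nu\le1$ we bound it in $L^\infty$, as in \cite{Has}. For $\nu>1$ we adapt the one-sided estimate of Burtea-Haspot \cite{BH} for its derivative, and carry it up to the boundary.

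\subsubsection{Bounds for the acceleration}
The acceleration $U_t$ solves a linear equation whose source is of size $(1+|W|)(1+|U_t|_\infty)$. For $\nu\le1$, the equation for $U^2$ shows that the Duhamel integral of $|W|$ over a short time interval is uniformly small. This closes the estimate, in the spirit of Khasminskii's lemma \cite{Kha}. For $\nu>1$, the function $F/m$ solves a uniformly parabolic equation in the plane after a change of variables, and we apply the Krylov-Safonov estimate twice.

\subsubsection{Necessity}
At an endpoint where $\kappa$ or $\ell$ has no finite limit, a classical solution cannot accelerate. For suitable data, this endpoint would then pass the centre of mass. Constant boundary velocity for smooth sound speed is a known phenomenon; see \cite[Theorem 1.1]{ZZZ}. For the physical vacuum with $\nu>\gamma$ the boundary does accelerate, and we argue by rescaling at the point $(t,x)=(0,0)$.

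\section{Existence and uniqueness for the linearized problems}\label{s3}

\begin{Lemma}\label{gen}
Let $b\in Y$ be positive on $\bar I$. Then $A_b$, with domain $\cD$, generates a strongly continuous contraction semigroup on $X$, and
\begin{equation}\label{res}
\|(1-A_b)^{-1}g\|_{\cD}\le(1+10\|1/b\|_Y)\,|g|_\infty\qquad\text{for all } g\in X .
\end{equation}
\end{Lemma}

\begin{proof}
The space $\cD$ contains all smooth functions that are constant near the endpoints, so it is dense in $X$.

Let $v\in\cD$ attain its maximum at $x_0\in\bar I$. The flux $\Sigma=\rho_0^\nu bv_x$ vanishes at $x_0$, whether $x_0$ lies in $I$ or on $\Gamma$. If $A_bv(x_0)=\Sigma_m(x_0)$ were positive, $v_x$ would have the sign of $x-x_0$ near $x_0$, which is impossible. Hence $A_bv(x_0)\le0$. Applying this to $\pm v$, we get
\begin{equation}\label{diss}
\lambda|v|_\infty\le|(\lambda-A_b)v|_\infty\qquad\text{for all }\lambda>0 .
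\end{equation}

The kernel of $A_b:\cD\to X$ consists of the constants. By Lemma \ref{spaces} i), its range is $\{g\in X:\int_0^Mg\dd m=0\}$. Thus $A_b$ is a Fredholm operator of index zero. The embedding $\cD\subset X$ is compact, so $\lambda-A_b$ also has index zero, and it is bijective by \eqref{diss}. The Hille-Yosida theorem gives the first assertion. Estimate \eqref{res} follows from \eqref{diss} and \eqref{Ab}.
\end{proof}

\begin{Lemma}\label{lin}
Let $b\in C^1([0,T];Y)$ be positive on $[0,T]\times\bar I$. There is a strongly continuous family $\cE(t,s)$, $0\le s\le t\le T$, of positive contractions on $X$ with the following properties.
\begin{enumerate}
\item[$\mathrm{i)}$] Every $v\in\cZ_T$ satisfies
\begin{equation}\label{duh}
v(t)=\cE(t,s)v(s)+\int_s^t\cE(t,r)(v_t-A_bv)(r)\dd r .
\end{equation}
\item[$\mathrm{ii)}$] For $v_0\in\cD$ and $f\in C^1([0,T];X)$, the problem $v_t=A_bv+f$, $v(0)=v_0$, has a unique solution $v\in\cZ_T$. It satisfies
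\begin{equation}\label{duh2}
v_t(t)=\cE(t,s)v_t(s)+\int_s^t\cE(t,r)(A_{b_t}v+f_t)(r)\dd r .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{gen} and \eqref{Ab}, Lemma \ref{kato} applies. It gives everything except positivity and \eqref{duh2}. Formula \eqref{duh} with $v=1$ shows that $\cE(t,s)1=1$, and a contraction on $C(\bar I)$ that fixes the constants is positive.

To prove \eqref{duh2}, apply \eqref{duh} to $v^h=h^{-1}(v(\cdot+h)-v)$. We have
\[
v^h_t-A_bv^h=A_{h^{-1}(b(\cdot+h)-b)}\,v(\cdot+h)+h^{-1}(f(\cdot+h)-f),
\]
and this converges in $X$, uniformly in time, to $A_{b_t}v+f_t$ as $h\to0$. This proves \eqref{duh2} for $t<T$, and the case $t=T$ follows by continuity.
\end{proof}

\section{Local existence and uniqueness for the nonlinear problem}\label{s4}

We allow a general initial Jacobian, since the solution will have to be restarted.

\begin{Proposition}\label{local}
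For each $K\ge1$ there is $T>0$ with the following property. Let $u_*\in\cD$ and $J_*\in Y$ satisfy $J_*>0$ and
\[
\|u_*\|_{\cD}+\|J_*\|_Y+|1/J_*|_\infty\le K .
\]
Then \eqref{abs} has a solution $U\in\cZ_T$, $J\in C^1([0,T];Y)$, $J>0$, with $(U,J)(0)=(u_*,J_*)$. Two such solutions coincide on any common interval of existence.
\end{Proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm of $C([0,T];\cD)$, and let $\cB$ be the closed ball of radius $L$ in this space. In this proof $C$ depends only on $K$, $\rho_0$, $\gamma$ and $\nu$, while $C_L$ may also depend on $L$. The time $T\le1$ will be decreased finitely many times, depending only on these quantities.

\step{Step 1: An invariant ball.}
For $v\in\cB$, set $J^v=J_*+\int_0^tv_x\dd s$. For small $T$, $J^v$ is positive and $\|J^v\|_Y+|1/J^v|_\infty\le3K$. Let $u=\cT v\in\cZ_T$ be the solution of
\[
u_t=A_bu+f,\qquad u(0)=u_*,\qquad\text{where } b=b(J^v),\ f=f(J^v).
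\]
Then $A_{b_t}u+f_t=g(J^v,v,u)$, where
\[
g(J,v,u)=-(1+\nu)A_{J^{-2-\nu}v_x}u+\gamma\,(q\varpi J^{-1-\gamma}v_x)_m .
\]
By \eqref{Ab}, $|g|_\infty\le C\|v\|_{\cD}(1+\|u\|_{\cD})$. Moreover, on the bounded sets under consideration, $g$ is Lipschitz from $Y\times\cD\times\cD$ to $X$ with constant $C_L$.

Put $a_*=A_{b(J_*)}u_*+f(J_*)$. Since $(1-A_b)u=u+f-u_t$, formula \eqref{duh2} gives
\begin{equation}\label{rep}
u(t)=(1-A_{b(t)})^{-1}\Big[u(t)+f(t)-\cE(t,0)a_*-\int_0^t\cE(t,s)\,g(J^v,v,u)(s)\dd s\Big].
\end{equation}
By \eqref{duh}, $|u(t)|_\infty\le C$. Hence \eqref{res} and \eqref{rep} yield
\begin{equation}\label{ball}
\|u\|\le C_1+C_1TL(1+\|u\|),
\end{equation}
with $C_1\ge K$ independent of $L$. If $L=2C_1$ and $TL(1+L)\le1$, it follows that $\|u\|\le L$. So $\cT$ maps $\cB$ into itself.

\step{Step 2: Contraction in a weaker metric, and uniqueness.}
Let
\[
\mathsf d(v,\tilde v)=\sup_{t\le T}\Big\|\int_0^t(v-\tilde v)\dd s\Big\|_{\cD},\qquad\text{so that}\quad \|J^v-J^{\tilde v}\|_Y\le C\,\mathsf d(v,\tilde v).
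\]
The difference $\delta=\cT v-\cT\tilde v$ solves $\delta_t=A_b\delta+\cR$ with $\delta(0)=0$, where $\cR=A_{b-\tilde b}\cT\tilde v+f-\tilde f$. Thus $|\cR|_\infty\le C_L\mathsf d(v,\tilde v)$, and \eqref{duh} gives
\begin{equation}\label{low}
|\delta(t)|_\infty\le C_LT\,\mathsf d(v,\tilde v).
\end{equation}
For $z=\int_0^t\delta\dd s$ we have
\[
A_{b(t)}z(t)=\delta(t)-\int_0^t\cR\dd s+\int_0^tA_{b_t}z\dd s .
\]
By \eqref{Ab} and \eqref{low}, $\|z\|\le C_LT\,\mathsf d(v,\tilde v)+C_LT\|z\|$. Hence $\mathsf d(\cT v,\cT\tilde v)\le\frac12\mathsf d(v,\tilde v)$ for small $T$.

This computation is valid for any $L$, as long as the four functions involved lie in $\cB$ and $T$ is small. Two solutions with the same data are fixed points of $\cT$. They therefore agree for a short time, and by continuation on their whole common interval.

\step{Step 3: Convergence in $C([0,T];\cD)$.}
Let $u^0=u_*$, $u^{n+1}=\cT u^n$ and $J^n=J^{u^n}$. By Step 2, $J^n$ converges in $C([0,T];Y)$ and $u^n$ converges in $C([0,T];X)$.

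Let $\cE_n$ be the evolution operators associated with $b(J^n)$. The argument of Step 1 with $f=0$ shows that $\|\cE_n(t,s)\varphi\|_{\cD}\le C\|\varphi\|_{\cD}$ for $\varphi\in\cD$. By \eqref{duh},
\[
|\cE_n(t,s)\varphi-\cE_j(t,s)\varphi|_\infty\le C\|\varphi\|_{\cD}\sup_{r\le T}\|J^n(r)-J^j(r)\|_Y .
\]
The $\cE_n$ are contractions and $\cD$ is dense. Hence $\cE_n(t,s)\varphi$ converges in $X$, uniformly for $0\le s\le t\le T$ and for $\varphi$ in any compact subset of $X$.

For $v,u\in\cB$, define
\begin{multline*}
\Phi_n(v,u)(t)=(1-A_{b(J^n(t))})^{-1}\Big[u^{n+1}(t)+f(J^n(t))-\cE_n(t,0)a_*\\
-\int_0^t\cE_n(t,s)\,g(J^n,v,u)(s)\dd s\Big].
\end{multline*}
By \eqref{rep}, $u^{n+1}=\Phi_n(u^n,u^{n+1})$. As in \eqref{ball}, $\Phi_n$ takes values in $\cB$. It is Lipschitz in each argument with constant $C_LT\le\frac14$. For fixed $(v,u)$, the functions $g(J^n,v,u)$ converge in $C([0,T];X)$, and the limit has compact range. Therefore $\Phi_n(v,u)$ converges in $\cB$ to a limit $\Phi(v,u)$.

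The map $v\mapsto\Phi(v,v)$ is a contraction of $\cB$. Let $U$ be its fixed point. Then
\[
\|u^{n+1}-U\|\le\tfrac14\|u^n-U\|+\tfrac14\|u^{n+1}-U\|+\|\Phi_n(U,U)-\Phi(U,U)\| .
\]
Taking the upper limit, we find that $u^n\to U$ in $C([0,T];\cD)$. By the equation, $u^n_t$ converges in $C([0,T];X)$. Thus $U\in\cZ_T$, and $(U,J^U)$ solves \eqref{abs}.
\end{proof}

\section{Global-in-time boundedness of the effective velocity and \texorpdfstring{$\eta_x$}{the Jacobian}}\label{s5}

In \S\ref{s5}--\S\ref{s6}, $(U,\eta)$ is a classical solution on $[0,T^*)$ with $T^*<\infty$. All estimates are meant on $[0,T^*)$, and $C$ denotes constants that depend only on the data and on $T^*$. Replacing $(U,\eta)$ by $(U-\bar u,\eta-t\bar u)$, we may assume that $\bar u=0$. Then
\[
F(t,m)=\int_0^mU\dd m
\]
belongs to $C^1([0,T^*);X_0^1)$, and \eqref{basic} gives
\begin{equation}\label{F}
F_t=\sigma=kF_{mm}-P,\qquad (\phi+F)_t=-P .
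\end{equation}
The subscript $0$ denotes initial values.

\subsection{The lower bound of $\eta_x$}

\begin{Lemma}\label{Jlower}
It holds that $|F|\le Cq$ and $J\ge C^{-1}$. In particular, $H\le C$ and $P\le Cq$.
\end{Lemma}

\begin{proof}
The energy identity
\[
\frac{\mathrm d}{\mathrm dt}\int_0^M\Big(\frac{U^2}2+\frac{H^{\gamma-1}}{\gamma-1}\Big)\dd m=-\int_IH^\nu W^2J\dd x\le0
\]
shows that $|F|\le C$. By \eqref{F},
\begin{equation}\label{phiup}
\phi\le\phi_0+F_0-F .
\end{equation}
We have $P=(\nu\phi)^{\gamma/\nu}$ with $\gamma/\nu\ge1$, and $\rho_0^\gamma+|F_0|\le Cq$. Since $F$ is bounded, it follows that $P\le C_1(q+|F|)$ for some $C_1>0$.

Choose $K\ge1$ with $|F_0|\le Kq$, and set $z=\pm F-Ke^{2C_1t}q$. Then $z\le0$ for $t=0$ and on $\Gamma$. At a point where $z>0$ we have $|F|=z+Ke^{2C_1t}q$. Since $q_{mm}<0$, at such a point
\[
z_t-kz_{mm}\le C_1(q+z+Ke^{2C_1t}q)-2C_1Ke^{2C_1t}q\le C_1z .
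\]
Hence $e^{-2C_1t}z$ cannot have a positive maximum on $[0,T]\times\bar I$ for any $T<T^*$. This proves $|F|\le Cq$. Now \eqref{phiup} gives $J^{-\nu}=\phi/\phi_0\le1+C\ell\le C$.
\end{proof}

\subsection{Estimates of the effective velocity}

In $[0,T^*)\times I$, define the effective velocity $V=U+\phi_m$. By \eqref{basic},
\begin{equation}\label{V}
V_t=-P_m=-\beta(V-U),\qquad\text{where}\quad \beta=\frac{\mathrm dP}{\mathrm d\phi}=\gamma H^{\gamma-\nu}.
\end{equation}
By Lemma \ref{Jlower}, $0\le\beta\le C\rho_0^{\gamma-\nu}$.

\begin{Lemma}\label{Vbound}
It holds that $|U|+|P_m|\le C$ and $|\phi_m|\le|(\phi_0)_m|+C$.
\end{Lemma}

\begin{proof}
Let $\mathsf U(t)=\max_{s\le t}|U(s)|_\infty$. Solving the ordinary differential equation \eqref{V}, we get $|V|\le|V_0|+\mathsf U(t)$. Hence $|\phi_m|\le|(\phi_0)_m|+3\mathsf U(t)$. Since $\gamma\rho_0^{\gamma-\nu}(\phi_0)_m=(\rho_0^\gamma)_m$ is bounded, we obtain $|P_m|=\beta|\phi_m|\le C(1+\mathsf U(t))$.

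Now $U_t=A_{b(J)}U-P_m$, so \eqref{duh} gives
\[
\mathsf U(t)\le|u_0|_\infty+C\int_0^t(1+\mathsf U(s))\dd s .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{The upper bound of $\eta_x$}

\begin{Lemma}\label{Jupper}
It holds that $J\le C$.
\end{Lemma}

\begin{proof}
\step{Step 1: The region where $\ell$ is small.}
Let $\lambda=P/\phi=\nu H^{\gamma-\nu}\in[0,C]$. By \eqref{F}, $(\phi+F)_t+\lambda(\phi+F)=\lambda F$. Together with $|F|\le Cq$, this gives $\phi\ge e^{-CT^*}\phi_0-Cq$, that is,
\[
J^{-\nu}\ge e^{-CT^*}-C\ell .
\]
Hence there is $\epsilon>0$ such that
\begin{equation}\label{small}
J(t,x)\le C\qquad\text{whenever }\ell(x)\le\epsilon .
\end{equation}

\step{Step 2: The case $\nu\le1$.}
By Lemma \ref{spaces} ii), $\{\ell\ge\epsilon\}$ is a compact subset of $I$. By Lemmas \ref{Jlower} and \ref{Vbound}, $|H_m|=H^{1-\nu}|\phi_m|\le L$ on a fixed neighbourhood of this set, for some constant $L>0$. Thus there is $\delta>0$ such that, at every point $m_0$ of the set,
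\[
\frac1L\log\Big(1+\frac{L\delta}{H(t,m_0)}\Big)=\int_0^\delta\frac{\mathrm ds}{H(t,m_0)+Ls}\le\int_0^M\frac{\mathrm dm}H=\eta(t,1)-\eta(t,0)\le C .
\]
The last inequality uses $|U|\le C$. So $H(t,m_0)\ge C^{-1}$, and the lemma follows from \eqref{small}.

\step{Step 3: The case $\nu>1$.}
Let $\cK=\{x\in\bar I:\ell(x)\ge\epsilon/2\}$. Since $(\phi_0)_m=(\rho_0^{\nu-1})'/(\nu-1)$, assumption \eqref{R} implies that $V_0\in C^1(I)$ and
\begin{equation}\label{V0}
|\rho_0(\phi_0)_{mm}|+|(V_0)_x|\le C\qquad\text{on }\cK\cap I .
\end{equation}
The functions $\beta$ and $U$ are $C^1$ in $x\in I$, continuously in $t$. By \eqref{V}, the same is true of $V$ and $V_t$. In particular $\phi_m=V-U$ is $C^1$, so $\phi$ is a $C^2$ function of $m\in(0,M)$.

As $P$ is a convex function of $\phi$, we have $\beta_x\phi_m\ge0$. Differentiating \eqref{V} in $x$, we obtain
\[
V_{xt}+\beta V_x\le\beta U_x=Q_t,\qquad\text{where}\quad Q=\gamma\rho_0^{\gamma-\nu}\int_1^Js^{\nu-\gamma}\dd s .
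\]
Since $J\ge C^{-1}$ and $\nu\le\gamma$, we have $-C\le Q\le CJ$. Therefore $(V_x-Q)_t+\beta(V_x-Q)\le C$, and \eqref{V0} yields
\begin{equation}\label{oleinik}
V_x\le C+Q\le CJ\qquad\text{on }\cK\cap I .
\end{equation}

Suppose that $J(t,\cdot)$ attains its maximum over $\bar I$ at a point $x_0$ with $\ell(x_0)>\epsilon$. Let
\[
m_0=m(x_0),\qquad \vartheta=J(t,x_0)^{-\nu}\le C,\qquad \psi=\phi-\vartheta\phi_0=\phi_0\,(J^{-\nu}-\vartheta).
\]
Then $\psi\ge0$ and $\psi=o(|m-m_0|)$ as $m\to m_0$. For $x_0\in I$ this holds because $\psi$ has an interior minimum. For $x_0\in\Gamma$ it holds because $\phi_0=q/(\nu\ell)\le Cq$ near $x_0$ and $J$ is continuous.

Consequently $\psi$ cannot be strictly concave on a one-sided neighbourhood of $m_0$. So there are points $x_j\in\cK\cap I$, $x_j\to x_0$, at which $\psi_{mm}\ge0$. At these points, \eqref{V0} and \eqref{oleinik} give
\[
J_t=U_x=V_x-\rho_0\psi_{mm}-\vartheta\rho_0(\phi_0)_{mm}\le C_2J
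\]
for some $C_2>0$. Since $J_t$ is continuous up to the boundary, $J_t(t,x_0)\le C_2J(t,x_0)$.

It follows that, for $T<T^*$, the maximum of $e^{-2C_2t}J$ over $[0,T]\times\bar I$ is attained either at $t=0$ or at a point where $\ell\le\epsilon$. The lemma follows from \eqref{small}.
\end{proof}

\begin{Lemma}\label{JY}
The function $\chi=qH_m/H$ satisfies $|\chi|\le C$. Moreover, $\|J\|_Y\le C$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{Vbound} and \ref{Jupper},
\[
|\chi|=\frac{q|\phi_m|}{\nu\phi}\le C\,\frac{q|(\phi_0)_m|+q}{\phi_0}\le C(|\kappa|+\ell)\le C .
\]
It remains to note that $qJ_m=(\kappa-\chi)J$.
\end{proof}

\section{Global-in-time estimates on the acceleration}\label{s6}

Let $\cE(t,s)$ be the evolution operators associated with $b(J)$, and let $N(t)=1+|U_t(t)|_\infty$. Our goal is to bound $N$.

\begin{Lemma}\label{acc}
For $0\le s\le t<T^*$,
\begin{equation}\label{N}
N(t)\le N(s)+C\max_{[s,t]}N\cdot\Big|\int_s^t\cE(t,r)\big(1+|W(r)|\big)\dd r\Big|_\infty .
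\end{equation}
\end{Lemma}

\begin{proof}
We apply \eqref{duh2} to $U$. Since $b_t=-(1+\nu)Wb$ and $f=-P_m$, the source term is
\[
g=-(1+\nu)(WS)_m+\gamma(WP)_m .
\]
Writing $WS=S^2H^{-\nu}$ and $WP=SH^{\gamma-\nu}$, we find
\[
(WS)_m=W\Big(2S_m-\nu\chi\frac Sq\Big),\qquad (WP)_m=H^{\gamma-\nu}\Big(S_m+(\gamma-\nu)\chi\frac Sq\Big).
\]
Now $S\in X_0^1$ and $S_m=U_t+P_m$, so $|S_m|+|S/q|\le CN$. By Lemma \ref{JY}, $|g|\le CN(1+|W|)$ pointwise. Since the $\cE(t,r)$ are positive contractions, \eqref{N} follows.
\end{proof}

\subsection{The case $\nu\le1$}

\begin{Lemma}\label{katosmall}
If $\nu\le1$, then $\big|\int_s^t\cE(t,r)(1+|W(r)|)\dd r\big|_\infty\le C\sqrt{t-s}$ for $0\le s\le t<T^*$.
\end{Lemma}

\begin{proof}
Since $qU_m=(q/\rho_0)U_x$, Lemma \ref{spaces} ii) shows that $U\in C([0,T^*);Y)$. Hence $U^2\in\cZ_T$ for all $T<T^*$, and
\[
(U^2)_t-A_{b(J)}(U^2)=-2UP_m-2SU_m .
\]
By \eqref{duh} and Lemma \ref{Vbound}, $\int_s^t\cE(t,r)(SU_m)(r)\dd r\le C$.

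Now $SU_m=H^{\nu-1}W^2\ge C^{-1}W^2$, because $\nu\le1$ and $H\le C$. By positivity, $\int_s^t\cE(t,r)W^2(r)\dd r\le C$. To conclude, use $|W|\le\epsilon W^2+\epsilon^{-1}$ with $\epsilon=\sqrt{t-s}$.
\end{proof}

\subsection{The case $\nu>1$}

Here we bound $W$ itself. The tool is a H\"older estimate in time that is uniform up to the boundary.

\begin{Lemma}\label{holder}
Let $\nu>1$. There are constants $\theta\in(0,1)$, $\tau_0>0$ and $C$ with the following property. Let $0<\tau\le\tau_0$ and $\tau\le t_0<T^*$. Suppose that $\Sigma\in C^1([t_0-\tau,t_0];X_0^1)$, that $\Sigma_{mm}$ is continuous for $0<m<M$, and that
\[
\Sigma_t-k\Sigma_{mm}=\cR\qquad\text{with $\cR/q$ bounded.}
\]
Then, for $0\le s\le\tau$,
\begin{equation}\label{hold}
\Big|\frac{\Sigma(t_0)-\Sigma(t_0-s)}q\Big|_\infty\le C\Big(\frac s\tau\Big)^\theta\Big(\sup\Big|\frac\Sigma q\Big|+\tau\sup\Big|\frac\cR q\Big|\Big),
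\end{equation}
where the suprema are taken over $[t_0-\tau,t_0]\times I$.
\end{Lemma}

\begin{proof}
By symmetry it is enough to estimate the left-hand side for $m\le M/2$. We work on $0\le m\le3M/4$, where $q\sim m$.

\step{Step 1: A radial equation.}
Write $k=bk_0$ with $k_0=\rho_0^{1+\nu}$. By \S\ref{s5}, $C^{-1}\le b\le C$. The function
\[
\varsigma=m\,(\log\sqrt{k_0})_m=\frac{1+\nu}2\,\frac mq\,\kappa
\]
is continuous on $[0,3M/4]$. By l'H\^opital's rule, $\varsigma(0)=\lim_{m\to0}\log\sqrt{k_0}/\log m$. Since $\ell$ is bounded, $\sqrt{k_0}\ge C^{-1}m^{\frac{1+\nu}{2\nu}}$. Hence
\[
0\le\varsigma(0)\le\frac{1+\nu}{2\nu}<1 .
\]
In particular, $r(m)=\int_0^mk_0^{-1/2}\dd m$ is finite and $m/\sqrt{k_0}\to0$ as $m\to0$. Because $(m/\sqrt{k_0})_m=(1-\varsigma)/\sqrt{k_0}$, we get $r\sqrt{k_0}/m\to(1-\varsigma(0))^{-1}$.

The function $z=\Sigma/m$ satisfies
\begin{equation}\label{radial}
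z_t-b\Big(z_{rr}+\frac{\mathsf n}r\,z_r\Big)=\frac\cR m,\qquad \mathsf n=(2-\varsigma)\frac{r\sqrt{k_0}}m .
\end{equation}
Here $\mathsf n$ is continuous up to $r=0$, and $\mathsf n(0)=\frac{2-\varsigma(0)}{1-\varsigma(0)}>1$.

\step{Step 2: Lifting to the plane.}
Let $Z(t,\xi)$ be the value of $z$ at $r=|\xi|$, where $\xi\in\RR^2$ and $|\xi|\le r(3M/4)$. We check that $Z$ has bounded derivatives $Z_t$, $\nabla Z$ and $\nabla^2Z$. The constants $C'$ in this check may depend on $\Sigma$.

The function $z_t$ is bounded, and the equation gives $|\Sigma_{mm}|\le C'm/k_0$. Also $(m^3/k_0)_m=(3-2\varsigma)m^2/k_0$ with $3-2\varsigma(0)>1$. Therefore
\[
|m^2z_m|=|m\Sigma_m-\Sigma|\le\int_0^mm|\Sigma_{mm}|\dd m\le C'\frac{m^3}{k_0}.
\]
Hence $|z_r|\le C'm/\sqrt{k_0}\le C'r$, and then $z_{rr}$ is bounded by \eqref{radial}. This proves the claim.

Put $\hat{\mathsf n}=\max\{\mathsf n,1\}$ and $\hat\xi=\xi/|\xi|$. Then \eqref{radial} reads
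\[
Z_t-b\Big[\big(\hat\xi\otimes\hat\xi+\hat{\mathsf n}(\mathrm{Id}-\hat\xi\otimes\hat\xi)\big):\nabla^2Z+\frac{\mathsf n-\hat{\mathsf n}}{|\xi|}\,\hat\xi\cdot\nabla Z\Big]=\frac\cR m .
\]
This equation is uniformly parabolic. Its drift is bounded, because $\mathsf n=\hat{\mathsf n}$ near the origin. Choose $\tau_0\le1$ with $\sqrt{\tau_0}\le r(3M/4)-r(M/2)$. Lemma \ref{KS}, applied with $R=\sqrt\tau$, $\varrho=\sqrt s$ and $|\xi_0|\le r(M/2)$, gives \eqref{hold}.
\end{proof}

\begin{Lemma}\label{Wbound}
If $\nu>1$, then $|W|\le C$.
\end{Lemma}

\begin{proof}
We have $W=\ell J^\nu\sigma/q+H^{\gamma-\nu}$. Hence
\begin{equation}\label{Wsig}
|W|+|S/q|\le C(1+|\sigma/q|),
\end{equation}
and it suffices to bound $\sigma/q$. Let $\tau_1=\min\{\tau_0,T^*/2\}$ and $T^*/2\le t_0<T^*$. By \eqref{F} and Lemma \ref{Jlower}, Lemma \ref{holder} applies to $\Sigma=F$ with $\tau=\tau_1$. It gives
\begin{equation}\label{Fh}
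\Big|\frac{F(t_0)-F(t_0-s)}q\Big|_\infty\le Cs^\theta\qquad\text{for }0\le s\le\tau_1 .
\end{equation}

Next apply Lemma \ref{holder} to $\Sigma^h=h^{-1}(F(\cdot+h)-F)$, for small $h>0$. The corresponding right-hand side is
\[
\cR^h=\frac1h\Big(1-\frac{k(t)}{k(t+h)}\Big)S(t+h)-\frac{P(t+h)-P(t)}h .
\]
As $h\to0$, we have $\Sigma^h/q\to\sigma/q$ and $\cR^h/q\to W(\gamma P-(1+\nu)S)/q$, uniformly on $[0,t_0]\times I$. By \eqref{Wsig}, we obtain for $0\le s\le\tau\le\tau_1$,
\begin{equation}\label{sh}
\Big|\frac{\sigma(t_0)-\sigma(t_0-s)}q\Big|_\infty\le C\Big(\frac s\tau\Big)^\theta\big(L+\tau(1+L)^2\big),\qquad L:=\max_{t\le t_0}\Big|\frac{\sigma(t)}q\Big|_\infty .
\end{equation}

Suppose that $\sigma/q$ is unbounded. Then we can choose $t_0\ge T^*/2$ and $x_0\in\bar I$ such that $|(\sigma/q)(t_0,x_0)|=L$ and $L$ is as large as we wish. Take $\tau=1/L$ in \eqref{sh}. There is $c_*\in(0,1)$, independent of $L$, such that the right-hand side is at most $L/2$ for $s\le c_*/L$.

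Thus, at $x_0$ and on the interval $[t_0-c_*/L,t_0]$, the function $(F/q)_t=\sigma/q$ keeps its sign and has modulus at least $L/2$. Comparing with \eqref{Fh}, we get $c_*/2\le C(c_*/L)^\theta$. This is false for large $L$.
\end{proof}

\subsection{The bound for the acceleration}

\begin{Lemma}\label{final}
It holds that $|U_t|\le C$ and $\|U\|_{\cD}\le C$.
\end{Lemma}

\begin{proof}
By Lemma \ref{katosmall} or Lemma \ref{Wbound}, the last factor in \eqref{N} is at most $C\sqrt{t-s}$. Hence there is $\tau>0$ such that $\max_{[s,t]}N\le2N(s)$ whenever $0\le s\le t<T^*$ and $t-s\le\tau$. Finitely many such intervals cover $[0,T^*)$, so $N\le C$.

Then $A_{b(J)}U=U_t+P_m$ is bounded. The bound for $\|U\|_{\cD}$ follows from \eqref{Ab} and Lemmas \ref{Jlower}, \ref{Vbound} and \ref{JY}.
\end{proof}

\section{Global existence and uniqueness for the nonlinear problem}\label{s7}

\subsection{The existence assertions of Theorems \ref{T1} and \ref{T2}}

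Assume condition i) of Theorem \ref{T2}, and let $u_0$ be compatible. By Lemma \ref{equiv} and Proposition \ref{local}, there is a unique classical solution on a maximal interval $[0,T^*)$.

Suppose that $T^*<\infty$. By Lemmas \ref{Jlower}, \ref{JY} and \ref{final}, the quantity $\|U\|_{\cD}+\|J\|_Y+|1/J|_\infty$ is bounded on $[0,T^*)$. Applying Proposition \ref{local} at a time close to $T^*$, we continue the solution beyond $T^*$. This contradicts maximality, so $T^*=\infty$. The bounds \eqref{bounds} follow from the continuity and positivity of $J$ and from $U\in\cZ_T$.

This proves i)$\Rightarrow$ii). The implication ii)$\Rightarrow$iii) is clear, and the last sentence of Theorem \ref{T2} is Lemma \ref{spaces} ii).

For $(\gamma,\nu)=(2,1)$, condition \eqref{vm} is equivalent to $\kappa\in C(\bar I)$, and \eqref{comp} is the condition on $u_0$ in Theorem \ref{T1} ii). Moreover $\ell=q/\rho_0\le Cd$ by Lemma \ref{spaces} ii). This gives the corresponding assertions of Theorem \ref{T1}.

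\subsection{The existence assertion of Theorem \ref{T3}}

Let $\rho_0^\alpha\in C^2(\bar I)$, $\rho_0^\alpha\sim d$ and $0<\alpha\le\gamma-1$. Then \eqref{A} holds. As $x\to0$,
\[
m=\frac\alpha{1+\alpha}\,x\rho_0\,(1+o(1)),\qquad \kappa\to\frac1{1+\alpha},\qquad \ell=(c+o(1))\,x^{\frac{1+\alpha-\nu}\alpha}
\]
for some $c>0$. The behaviour at $x=1$ is analogous.

If $\nu\le1+\alpha$, then $\nu\le\gamma$ and $\kappa,\ell\in C(\bar I)$. Assumption \eqref{R} also holds: $\ell$ vanishes on $\Gamma$ if $\nu<1+\alpha$, and $\rho_0^{\nu-1}=\rho_0^\alpha\in C^2(\bar I)$ if $\nu=1+\alpha$. So $\rho_0$ is admissible by Theorem \ref{T2}.

\section{Non-existence of classical solutions}\label{s8}

In this section we assume only \eqref{A}. For every classical solution, \eqref{basic} gives
\begin{equation}\label{bacc}
U_t(t,0)=\lim_{x\to0}\frac\sigma q .
\end{equation}
We state the results for the endpoint $x=0$. The endpoint $x=1$ is treated by reflection.

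\subsection{Endpoints that cannot accelerate}

\begin{Lemma}\label{overtake}
Suppose that a classical solution on $[0,T]$ satisfies $U_t(t,0)=0$ for all $t\in[0,T]$. Then $T\,(u_0(0)-\bar u)<1$.
\end{Lemma}

\begin{proof}
Since $\eta(T,\cdot)$ is increasing and momentum is conserved,
\[
Tu_0(0)=\eta(T,0)<\frac1M\int_0^M\eta(T,\cdot)\dd m=\frac1M\int_Ix\rho_0\dd x+T\bar u<1+T\bar u .\qedhere
\]
\end{proof}

\begin{Proposition}\label{noacc}
Let $\nu\le\gamma$. If a classical solution satisfies $U_t(t,0)\neq0$ for some $t$, then $\kappa$ and $\ell$ have finite limits as $x\to0$.
\end{Proposition}

\begin{proof}
Consider
\[
z=\frac\sigma{\rho_0^\nu}=J^{-1-\nu}U_x-\rho_0^{\gamma-\nu}J^{-\gamma}.
\]
This function is continuous on $\bar I$. So is $\rho_0^{\nu-1}z_x$, because each of
\[
\rho_0^{\nu-1}U_{xx},\qquad \rho_0^{\nu-1}J_x=\int_0^t\rho_0^{\nu-1}U_{xx}\dd s,\qquad \rho_0^{\nu-1}(\rho_0^{\gamma-\nu})'=\frac{\gamma-\nu}{\gamma-1}(\rho_0^{\gamma-1})'
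\]
is continuous on $\bar I$. On the other hand,
\[
z=\ell\,\frac\sigma q,\qquad \rho_0^{\nu-1}z_x=U_t-\nu\kappa\,\frac\sigma q .
\]
By \eqref{bacc}, $\sigma/q$ has a nonzero limit at $x=0$. Hence $\ell$ and $\kappa$ have finite limits there.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{T1} and \ref{T2}]
Suppose that i) fails, say at $x=0$. By Proposition \ref{noacc}, every classical solution satisfies $U_t(t,0)\equiv0$. This is the last assertion of Theorem \ref{T1}. Take $u_0\in C_c^\infty(I)$ with $\bar u<0$. By Lemma \ref{overtake}, no classical solution exists on $[0,1/|\bar u|]$. So iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} $\mathrm{i)}$]
Here $q\sim\rho_0^{1+\alpha}$, and both $\nu$ and $\gamma$ exceed $1+\alpha$. Hence every classical solution satisfies $\sigma=O(\rho_0^\nu+\rho_0^\gamma)=o(q)$ at both endpoints. By \eqref{bacc}, neither endpoint accelerates. Apply Lemma \ref{overtake} at $x=0$ if $\bar u<0$, and at $x=1$ if $\bar u>0$.
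\end{proof}

\subsection{The physical vacuum with $\nu>\gamma$}

We now prove Theorem \ref{T3} ii). Thus $\rho_0^{\gamma-1}\in C^2(\bar I)$, $\rho_0^{\gamma-1}\sim d$ and
\[
\omega:=\frac{\nu-\gamma}{\gamma-1}>0 .
\]
Note that $\omega\le\frac12$ exactly when $\nu\le\frac{3\gamma-1}2$. Near $x=0$ we have $x\sim m^{1-1/\gamma}$ and $(\rho_0^\gamma)_m=c_0^\gamma+O(x)$ for some $c_0>0$. Hence
\begin{equation}\label{rho}
\rho_0=c_0m^{1/\gamma}\big(1+O(m^{1-1/\gamma})\big).
\end{equation}
Since $\rho_0^{\nu-2}\rho_0'=\frac1{\gamma-1}\rho_0^{\nu-\gamma}(\rho_0^{\gamma-1})'$ is continuous on $\bar I$, the last condition in \eqref{comp} follows from the first.

\step{Step 1: Rescaling.}
Let $(U,\eta)$ be a classical solution on $[0,T]$ with $|U_x|\le L$. For small $\mu>0$, set
\[
\delta=\mu^{1-1/\gamma},\qquad \lambda=\delta^{\min\{\omega,1/2\}},\qquad t=\lambda\tau,\qquad m=\mu\xi .
\]
Then $\delta\le\lambda^2$ and $\delta^\omega\le\lambda$. Let $w(\tau,\xi)$ be the value of $U_x$ at $(t,m)$, and let $z=\int_0^\tau w\dd\tau'$, so that $J=1+\lambda z$.

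Fix $\zeta\in C_c^\infty([0,\infty)\times(0,\infty))$. Take $\mu$ so small that, in the variables $(t,m)$, the support of $\zeta$ lies in $[0,T)\times(0,M)$. On this support, \eqref{rho} gives
\[
\frac\sigma{\mu\lambda}=\frac{\delta^\omega}\lambda c_0^\nu\xi^{\nu/\gamma}w-\frac{c_0^\gamma\xi}\lambda+\gamma c_0^\gamma\xi z+O(\lambda).
\]
By \eqref{basic}, $(U_x/\rho_0)_t=\sigma_{mm}$ in the sense of distributions. We test this equation with $\zeta$. The term $c_0^\gamma\xi/\lambda$ is linear in $\xi$ and drops out, and we obtain
\begin{multline}\label{weak}
\frac\delta{c_0\lambda^2}\Big[\int\xi^{-1/\gamma}\zeta(0,\xi)w(0,\xi)\dd\xi+\iint\xi^{-1/\gamma}\zeta_\tau w\dd\xi\dd\tau\Big]\\
+\iint\zeta_{\xi\xi}\Big(\frac{\delta^\omega}\lambda c_0^\nu\xi^{\nu/\gamma}w+\gamma c_0^\gamma\xi z\Big)\dd\xi\dd\tau=O(\lambda).
\end{multline}
The constant in $O(\lambda)$, and any further smallness required of $\mu$, depend on the solution only through $L$.

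\step{Step 2: The case $\omega\le\frac12$.}
Take $u_0(x)=x$, which is compatible, and suppose that a classical solution exists. Here $\lambda=\delta^\omega$. By the continuity of $U_x$ at $(0,0)$, we have $w\to1$ and $z\to\tau$ locally uniformly as $\mu\to0$. The bracket in \eqref{weak} tends to $0$, and the factor in front of it is bounded. Also $\iint\zeta_{\xi\xi}\,\xi\tau=0$. We conclude that $\iint\zeta_{\xi\xi}\,\xi^{\nu/\gamma}=0$ for every $\zeta$. This is false, because $\nu>\gamma$.

\step{Step 3: The case $\omega>\frac12$. A dual inequality.}
Now $\delta=\lambda^2$ and $\delta^\omega/\lambda\to0$. Define
\[
\mathsf c(\xi)=\big(\gamma c_0^{\gamma+1}\xi^{1+1/\gamma}\big)^{1/2},\qquad
G_\zeta(\tau,\xi)=\int_\tau^\infty\xi^{-1/\gamma}\big(\zeta_{\tau\tau}-\mathsf c^2\zeta_{\xi\xi}\big)\dd\tau' .
\]
Since $z=\int_0^\tau w\dd\tau'$, identity \eqref{weak} becomes
\[
\int\xi^{-1/\gamma}\zeta(0,\xi)w(0,\xi)\dd\xi=\iint w\,G_\zeta\dd\xi\dd\tau+o(1).
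\]
Hence, for every $\zeta$ and every $L\ge1$, there is $\mu_0(\zeta,L)>0$ with the following property. If a classical solution exists on $[0,1/L]$ and satisfies $|U_x|\le L$, then
\begin{equation}\label{dual}
\Big|\int\xi^{-1/\gamma}\zeta(0,\xi)\,u_0'\big|_{m=\mu\xi}\dd\xi\Big|\le L\|G_\zeta\|_{L^1}+1\qquad\text{for all }\mu\le\mu_0(\zeta,L).
\end{equation}
The number $\mu_0$ does not depend on $u_0$.

\step{Step 4: Focusing test functions.}
We claim that $\|G_\zeta\|_{L^1}$ can be made arbitrarily small compared with $\int\xi^{-1/\gamma}|\zeta(0,\xi)|\dd\xi$. We use the geometric optics approximation of a wave travelling towards the boundary.

Let $r=\int_0^\xi\mathsf c^{-1}\dd\xi$, which is a positive power of $\xi$ up to a constant factor. Put $B(r)=\xi^{-1/\gamma}\mathsf c^{3/2}$. This is a constant multiple of $\xi^{\frac34-\frac1{4\gamma}}$, so $B$ is increasing and $B(0+)=0$.

Fix $r_1\in(0,\frac14)$. Let $\Theta(\tau)$ be smooth and nonincreasing, equal to $1$ for $\tau\le1-2r_1$ and to $0$ for $\tau\ge1-r_1$. Let $\psi\in C_c^\infty(-1,1)$ satisfy $\int|\psi'|=1$. For $0<h<r_1/2$, set
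\[
\zeta=\Theta(\tau)\,\mathsf c^{1/2}\,\psi'\Big(\frac{r+\tau-1}h\Big).
\]
On the support of $\zeta$ we have $r_1/2\le r\le2$. Below, $\psi$ and $\psi'$ are evaluated at $(r+\tau-1)/h$. A direct computation gives
\[
\xi^{-1/\gamma}(\zeta_{\tau\tau}-\mathsf c^2\zeta_{\xi\xi})=\partial_\tau\big(2\xi^{-1/\gamma}\mathsf c^{1/2}\Theta'\psi'\big)+E\psi',
\]
where $E=-\xi^{-1/\gamma}\big(\Theta''\mathsf c^{1/2}+\Theta\,\mathsf c^2(\mathsf c^{1/2})_{\xi\xi}\big)$ is independent of $h$ and vanishes for $\tau\ge1-r_1$. Integrating by parts,
\[
\int_\tau^\infty E\psi'\dd\tau'=-hE\psi-h\int_\tau^\infty E_\tau\psi\dd\tau',
\]
and the $L^1$ norm of this function is $O(h^2)$. Since $\mathrm d\xi=\mathsf c\dd r$, it follows that
\[
\|G_\zeta\|_{L^1}\le2hB(3r_1)+O(h^2),\qquad \int\xi^{-1/\gamma}|\zeta(0,\xi)|\dd\xi\ge hB(\tfrac12).
\]
Choosing first $r_1$ and then $h$ small proves the claim.

\step{Step 5: Construction of $u_0$.}
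By Step 4, for each $j\ge1$ there is a test function $\zeta_j$ with $\|G_{\zeta_j}\|_{L^1}\le1$ and $\int\xi^{-1/\gamma}|\zeta_j(0,\xi)|\dd\xi>j^3$. Choose $w_j\in C_c^\infty(0,\infty)$ such that
\[
|w_j|\le\frac1j,\qquad \int\xi^{-1/\gamma}\zeta_j(0,\xi)w_j(\xi)\dd\xi\ge j^2 .
\]
Let $E_j\subset(0,\infty)$ be a compact interval containing the supports of $w_j$ and $\zeta_j(0,\cdot)$. Choose $\mu_j\le\mu_0(\zeta_j,j)$ inductively, so small that the intervals $\mu_jE_j$ are pairwise disjoint, $\mu_jE_j\subset(0,\frac M{j+1})$, and
\[
\rho_0^\nu\,\big|\partial_m\big(w_j(m/\mu_j)\big)\big|\le\frac1j .
\]
The last requirement can be met because the left-hand side is $O(\mu_j^{\nu/\gamma-1})$ for fixed $j$.

Define $u_0$ by $u_0(0)=0$ and $u_0'=\sum_jw_j(m/\mu_j)$. Both $u_0'$ and $\rho_0^{\nu-1}u_0''=\rho_0^\nu(u_0')_m$ tend to $0$ as $x\to0$, so $u_0$ is compatible. Suppose that a classical solution exists on some interval $[0,T]$. For all large $j$ it exists on $[0,1/j]$ and satisfies $|U_x|\le j$. Then \eqref{dual} gives $j^2\le j+1$, a contradiction. This completes the proof of Theorem \ref{T3}. \qed

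\appendix

\section{Some basic lemmas}\label{appA}

The first result is due to Kato \cite{Kato}; see also \cite[Chapter 5, \S\S4--5]{Pazy}.

\begin{Lemma}\label{kato}
Let $A(t)$, $0\le t\le T$, be generators of strongly continuous contraction semigroups on a Banach space $X$, with a common domain $D$. Assume that $t\mapsto A(t)v$ is $C^1$ for each $v\in D$, and give $D$ the graph norm of $A(0)$. Then there is a strongly continuous family of contractions $\cE(t,s)$, $0\le s\le t\le T$, with the following properties.
\begin{enumerate}
\item[$\mathrm{i)}$] For $v_0\in D$ and $f\in C^1([s,T];X)$, the problem $v'=A(t)v+f$, $v(s)=v_0$, has a solution in $C([s,T];D)\cap C^1([s,T];X)$.
\item[$\mathrm{ii)}$] Every function $v$ in this class satisfies
\[
v(t)=\cE(t,s)v(s)+\int_s^t\cE(t,r)\big(v'(r)-A(r)v(r)\big)\dd r .
\]
\end{enumerate}
\end{Lemma}

The second is the H\"older estimate of Krylov-Safonov \cite{KS}; see also \cite[Chapter VII]{Lie}.

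\begin{Lemma}\label{KS}
Let $Q_R=(t_0-R^2,t_0]\times B_R(\xi_0)\subset\RR\times\RR^2$ with $0<R\le1$. Let $Z\in C(\overline{Q_R})$ have bounded weak derivatives $Z_t$, $\nabla Z$ and $\nabla^2Z$, and suppose that
\[
Z_t-a:\nabla^2Z-c\cdot\nabla Z=G\qquad\text{a.e. in }Q_R .
\]
Assume that the coefficients are measurable, with $\Lambda^{-1}\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$ and $|c|\le\Lambda$. Then
\[
\operatorname*{osc}_{Q_\varrho}Z\le C\Big(\frac\varrho R\Big)^{2\theta}\big(\|Z\|_{L^\infty(Q_R)}+R^2\|G\|_{L^\infty(Q_R)}\big)\qquad\text{for }0<\varrho\le R,
\]
where $\theta\in(0,1)$ and $C$ depend only on $\Lambda$.
\end{Lemma}

\section{Coordinate transformation}\label{appB}

We prove Theorem \ref{T4}. Let $\nu\le\gamma$, and let $(U,\eta)$ be a classical solution of \eqref{lag}. Define $(\rho,u)(t,\eta(t,x))=(H,U)(t,x)$ and $\Gamma(t)=\eta(t,\Gamma)$. At $y=\eta(t,x)$,
\begin{gather*}
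u_y=\frac{U_x}J,\qquad u_t=U_t-uu_y,\qquad
\rho^{\nu-1}u_{yy}=\frac{\rho_0^{\nu-1}U_{xx}}{J^{1+\nu}}-\frac{U_x\,\rho_0^{\nu-1}J_x}{J^{2+\nu}},\\
(\rho^{\gamma-1})_y=\frac{(\rho_0^{\gamma-1})'}{J^\gamma}-(\gamma-1)\frac{\rho_0^{\gamma-\nu}\,\rho_0^{\nu-1}J_x}{J^{\gamma+1}},\qquad
(\rho^{\gamma-1})_t=-u(\rho^{\gamma-1})_y-(\gamma-1)\rho^{\gamma-1}u_y .
\end{gather*}
All these functions are continuous up to the boundary, and $\eta_{tt}=U_t$ is continuous. So $(\rho,u,\Gamma(t))$ is a classical solution of \eqref{vfbp}. This transfers the existence assertions, all of which concern $\nu\le\gamma$.

Conversely, let $\nu>0$ be arbitrary, and let $(\rho,u,\Gamma(t))$ be a classical solution of \eqref{vfbp}. The field $u$ is $C^1$ and the boundary curves are trajectories. Hence the flow map $\eta$ is defined on $[0,T]\times\bar I$, and
\[
J=\exp\int_0^tu_y(s,\eta)\dd s,\qquad J_x=J\int_0^tu_{yy}(s,\eta)J\dd s,\qquad \rho(t,\eta)=\frac{\rho_0}J .
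\]
Thus $J$ is positive and continuous, and $\rho_0^{\nu-1}J_x$ is continuous up to the boundary. The same is then true of
\[
U_t=u_t+uu_y,\qquad U_x=u_yJ,\qquad \rho_0^{\nu-1}U_{xx}=\rho_0^{\nu-1}(u_{yy}J^2+u_yJ_x).
\]
So $(U,\eta)$ is a classical solution of \eqref{lag}. This transfers the assertions on uniqueness and non-existence. \qed

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} \textbf{238} (2003), 211--223.

\bibitem{BH} C. Burtea and B. Haspot, New effective pressure and existence of global strong solution for compressible Navier-Stokes equations with general viscosity coefficient in one dimension, \emph{Nonlinearity} \textbf{33} (2020), 2077--2105.

\bibitem{CZZ} G.-Q. G. Chen, J. Zhang and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier-Stokes equations with large data of spherical symmetry, arXiv:2601.06620.

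\bibitem{GP} J.-F. Gerbeau and B. Perthame, Derivation of viscous Saint-Venant system for laminar shallow water; numerical validation, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{1} (2001), 89--102.

\bibitem{Has} B. Haspot, Existence of global strong solution for the compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D, \emph{Math. Nachr.} \textbf{291} (2018), 2188--2203.

\bibitem{Kan} Ya. I. Kanel, On a model system of equations of one-dimensional gas motion, \emph{Differ. Uravn.} \textbf{4} (1968), 721--734.

\bibitem{Kato} T. Kato, Integration of the equation of evolution in a Banach space, \emph{J. Math. Soc. Japan} \textbf{5} (1953), 208--234.

\bibitem{Kha} R. Z. Khasminskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} \textbf{4} (1959), 309--318.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{44} (1980), 161--175.

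\bibitem{LWX} H.-L. Li, Y. Wang and Z. Xin, Well-posedness of classical solutions to the vacuum free boundary problem of the viscous Saint-Venant system for shallow waters, arXiv:2202.06340.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Liu} L. Liu, Global dynamics of one-dimensional compressible Navier-Stokes flows with degenerate viscosity and a physical vacuum boundary, arXiv:2612.33617.

\bibitem{TPL} T.-P. Liu, Compressible flow with damping and vacuum, \emph{Japan J. Indust. Appl. Math.} \textbf{13} (1996), 25--32.

\bibitem{LXY} T.-P. Liu, Z. Xin and T. Yang, Vacuum states for compressible flow, \emph{Discrete Contin. Dyn. Syst.} \textbf{4} (1998), 1--32.

\bibitem{OZ} Y. Ou and H. Zeng, Global strong solutions to the vacuum free boundary problem for compressible Navier-Stokes equations with degenerate viscosity and gravity force, \emph{J. Differential Equations} \textbf{259} (2015), 6803--6829.

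\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Res} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes}, Springer, 1987.

\bibitem{XZZ} Z. Xin, J. Zhang and S. Zhu, Global-in-time well-posedness of classical solutions to the vacuum free boundary problem for the 1-D viscous Saint-Venant system with large data, arXiv:2504.10175.

\bibitem{YZ} T. Yang and C. Zhu, Compressible Navier-Stokes equations with degenerate viscosity coefficient and vacuum, \emph{Comm. Math. Phys.} \textbf{230} (2002), 329--363.

\bibitem{ZZZ} J. Zhang, L. Zhao and S. Zhu, Global well-posedness of classical solutions to the vacuum free boundary problem of the 3D degenerate compressible Navier-Stokes equations, arXiv:2612.18132.

\end{thebibliography}

\end{document}
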